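# On the existence of the Chern–Simons invariants and the twistor curvature of slowly decaying initial data sets

Claude

*Autonomous unpublished manuscript*

The Chern–Simons integrals of an initial data set $(\Sigma,h,\chi)$ are studied when the data become flat at infinity at no prescribed rate. In three dimensions the conformal invariant $Y_0$ of Beig and Szabados is proved to exist whenever $\int(r|H|^2+r^3|B|^2)\,d\Sigma$ is finite, where $H$ and $B$ are the tensors that determine the 3-surface twistor curvature. The data themselves may decay arbitrarily slowly. A necessary and sufficient condition is given in terms of a flux of the twistor connection through large spheres. A slowly varying rate $\epsilon(r)$ for $h-\delta$ and $r\chi$ guarantees the existence of the functionals $Y_{(k,l)}$ if and only if $\int^\infty\epsilon^2dr/r<\infty$; for every other such rate, complete vacuum data with divergent functionals are constructed. This sharpens, and in part corrects, the logarithmic condition of Szabados. The results extend to every dimension $4q-1$, with critical exponent $2q$. They rest on an identity between the Sen and the twistor Chern–Simons forms, which holds for twistors of any valence.

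## 1. Introduction

Chern and Simons [1] attached a conformal invariant to every closed oriented Riemannian 3-manifold. Beig and Szabados [2] extended it to initial data sets $(\Sigma,h,\chi)$ by using the Sen connection in place of the Levi-Civita connection. Their functional $Y_0$ is unchanged by spacetime conformal rescalings. Its gradient is given by two symmetric trace-free tensors, the magnetic curvature $H$ and a generalized Cotton–York tensor $B$. Szabados [3] went on to asymptotically flat data, and to the functionals $Y_{(k,l)}$ of all the irreducible representations of $SL(2,\mathbf C)$. He stated that these exist precisely when $h-\delta$ and $r\chi$ fall off logarithmically. He also found that $Y_0$ is twice the Chern–Simons functional of Tod's 3-surface twistor connection [4], and expected a similar relation for higher valence twistors.

The argument of [3] proves existence for the rates $r^{-b}$, $b>0$. The logarithmic rate is inferred there as a limiting case, with no power of the logarithm specified and no divergent example. We know of no later improvement. Meanwhile vacuum data beyond every power law have been constructed in connection with the stability of Minkowski spacetime. Those of Shen and Wan [5] have rates $\epsilon$ with $\int^\infty\epsilon^2dr/r<\infty$, and those of Chen and Klainerman [6] are small but need not decay. Thus the exact threshold is of interest. There is also a conceptual question. Any given fall-off of $h$ and $\chi$ can be destroyed by a conformal rescaling, or by bending a hyperplane in Minkowski spacetime. One would expect the existence of a conformal invariant to be governed by the conformal curvature instead.

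Both questions are answered here, in all dimensions $n=2m-1$ with $m$ even. Section two sets up the functionals without assuming a rate. It then treats a general connection on a cylinder over a sphere and shows that, up to convergent boundary terms, its Chern–Simons integral is the integral of a flux bounded by the $m$-th power of the curvature. We use the Coulomb gauge in the manner of Uhlenbeck [7], but on each sphere separately and for a non-compact group. For $n=3$ the flux is a non-abelian analogue of the poloidal–toroidal expression for magnetic helicity (see e.g. [8]).

In section three the relation between the Sen and twistor functionals is extended to every representation and to all these dimensions, confirming the expectation of [3]. Combined with the flux formula it gives our main result, Theorem 3. For $n=3$ this says in particular that $Y_0$ exists if

$$\int\bigl(r|H|^2+r^3|B|^2\bigr)\,d\Sigma<\infty ,$$

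however slowly the data decay. The connections we use are the Cartan connections familiar from conformal submanifold geometry [9]. A related identity for Chern–Simons 3-forms of symmetric pairs is given in [10].

Section four determines the critical rate and shows that the vacuum constraints do not change it. In three dimensions $(\ln r)^{-a}$ guarantees existence if and only if $a>1/2$, while no rate at all is necessary for an individual data set. The construction starts from compactly supported transverse trace-free (TT) tensors, obtained from a potential as in [11].

All fields are smooth. The metric $h$ is positive definite, which is opposite to the convention of [2,3]. Frame indices $i,j$ run over $1,\dots,n$, while $a,b,c$ run over $0,\dots,n$ and are moved by ${\rm diag}(-1,1,\dots,1)$. Products of matrix valued forms are wedge products. We write $u=O_k(\epsilon)$ if $r^{s}|\partial^s u|\le c\,\epsilon(r)$ for $s\le k$, and $u=o_k(1)$ if these quantities tend to zero. The constant $c$ may change from line to line, and $\asymp$ denotes two-sided bounds with positive constants. Standard Sobolev, Calderón–Zygmund and Schauder estimates are used freely.

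## 2. The Chern–Simons integral on an asymptotic end

### 2.1 The Chern–Simons form

Let $\Sigma$ be an oriented manifold of dimension $n=2m-1$, $m=2q$, which outside a compact set is diffeomorphic to the exterior of a ball in $\mathbf R^n$. Let $\Sigma_R$ be the region enclosed by the coordinate sphere $r=R$. A matrix valued 1-form $A$ with curvature $F=dA+A^2$ has the Chern–Simons form

$${\rm cs}(A)=\mathcal T(A,F):=m\int_0^1{\rm Tr}\Bigl(A\bigl(sF+(s^2-s)A^2\bigr)^{m-1}\Bigr)ds. \tag{2.1.1}$$

For $m=2$ this is ${\rm Tr}(AF-\frac13A^3)$. We put $Y[A;R]:=-2\int_{\Sigma_R}{\rm cs}(A)$, which for $n=3$ is the normalization of [2,3]. We say that $Y[A]$ *exists* if $Y[A;R]$ has a finite limit as $R\to\infty$.

Two standard formulae will be needed [1,12]. For a family $A_s$, and for a gauge transform $A^g=g^{-1}Ag+g^{-1}dg$,

$$\partial_s\,{\rm cs}(A_s)=m\,{\rm Tr}\bigl(\dot A_sF_s^{m-1}\bigr)+d\beta, \tag{2.1.2}$$

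$${\rm cs}(A^g)={\rm cs}(A)+g^*\omega+d\alpha. \tag{2.1.3}$$

Here $\beta$ is a linear combination of traces of products of $\dot A_s$, $A_s$ and $F_s$, each containing $\dot A_s$ once. Similarly $\alpha$ is a combination of traces of products of $A$, $F$ and $dg\,g^{-1}$, each containing $dg\,g^{-1}$. The closed form $\omega$ on the group is a constant multiple of ${\rm Tr}(g^{-1}dg)^n$, and its periods form a discrete set.

If $g$ depends only on $r$, then $g^*\omega=0$ and $\alpha$ vanishes on the spheres. Hence *a radial gauge transformation does not change the integral of ${\rm cs}(A)$ over a spherical shell*, however large $g$ may be.

### 2.2 The Sen connection of data without a fall-off rate

Let $\theta^i$ be an oriented orthonormal coframe of $h$, let $e_i$ be the dual frame, and put $\theta^0:=0$. The Sen connection $\Gamma$ takes values in $so(n,1)$. Its components $\Gamma^i{}_j$ are the Levi-Civita connection forms, and $\Gamma^i{}_0=\Gamma^0{}_i=\chi_i:=\chi_{ij}\theta^j$. Denote the Sen and Levi-Civita exterior covariant derivatives by $\mathcal D$ and $D$, and the curvature forms of $h$ by $R^{ij}$. Since $\chi$ is symmetric,

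$$\mathcal D\theta^a=0,\qquad F^a{}_b\wedge\theta^b=0,\qquad F^{ij}=R^{ij}+\chi^i\wedge\chi^j,\qquad F^i{}_0=D\chi^i. \tag{2.2.1}$$

We set $Y_0:=Y[\Gamma]$. For $n=3$ the functional $Y_{(k,l)}$ is $Y[\rho\Gamma]$, with $\rho$ the irreducible representation labelled by $(k,l)$.

The data will be called *asymptotically flat* if in some chart on the end

$$h_{ij}-\delta_{ij}=o_3(1),\qquad r\chi_{ij}=o_2(1). \tag{2.2.2}$$

Orthonormalizing $dx^i$ gives a coframe with $r\Gamma=o_2(1)$, so that ${\rm cs}(\rho\Gamma)=o(r^{-n})$. This just fails to ensure convergence. Existence concerns the end only. When we speak of the value of a functional we assume that the coframe extends over $\Sigma$, which is automatic for $n=3$.

The choices made here do not matter. The radial coordinate of any chart satisfying (2.2.2) is asymptotic to the distance from a fixed point. Since ${\rm cs}(\rho\Gamma)=o(r^{-n})$, the exhaustions defined by two charts therefore give the same limit, if any. Two coframes with connection forms $\Gamma,\Gamma'=o(1/r)$ differ by a rotation $\Lambda$ with $d\Lambda=\Lambda\Gamma'-\Gamma\Lambda=o(1/r)$, so $\alpha$ contributes $o(1)$ in (2.1.3). Moreover, after rescaling, $\Lambda$ is $C^1$-close to a constant on the sphere $r=R$. It can thus be deformed to a constant across a collar at the cost of $o(1)$ in $\int_{\Sigma_R}\Lambda^*\omega$. This integral is then within $o(1)$ of a period, and by continuity in $R$ it converges to one. Thus existence is independent of the chart and coframe, and so is the value modulo periods.

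A spacetime conformal rescaling is $\hat h=\Omega^2h$, $\hat\chi=\Omega\chi+\dot\Omega h$, where $\Omega>0$ and $\dot\Omega$ are arbitrary functions. With $\Upsilon_i:=e_i(\ln\Omega)$ and $\Upsilon_0:=\dot\Omega/\Omega$ it gives

$$\hat\theta^a=\Omega\theta^a,\qquad \hat\Gamma^a{}_b=\Gamma^a{}_b+\theta^a\Upsilon_b-\Upsilon^a\theta_b. \tag{2.2.3}$$

The argument of [1] now applies in every dimension. The segment from $\Gamma$ to $\hat\Gamma$ consists of Sen connections of rescaled data, so the first term on the right of (2.1.2) vanishes by (2.2.1). If $r\Upsilon_a=o_1(1)$, then $\beta=o(r^{1-n})$ and $Y[\hat\Gamma;R]-Y[\Gamma;R]\to0$.

### 2.3 A flux formula on the cylinder

Let $S$ be the unit sphere $S^{n-1}$, and let $A=a(t)+A_t\,dt$ be a complex matrix valued 1-form on $[t_0,\infty)\times S$ with the product metric. In this subsection $d$, $d^*$ and all function spaces refer to $S$, and a dot is $\partial_t$. The curvature is

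$$F=f+dt\wedge f',\qquad f=da+a^2,\qquad f'=\dot a-dA_t-[a,A_t]. \tag{2.3.1}$$

Suppose that, as $t\to\infty$, $F\to0$ uniformly and $a(t)$ tends uniformly to a smooth flat connection $a_0$. We make three gauge transformations. Each changes $\int_{[t_1,t]\times S}{\rm cs}(A)$ only by a convergent function of $t$.

First, $S$ is simply connected, so $a_0=g_0^{-1}dg_0$. Transform by $g_0^{-1}$. The pull back of $\omega$ vanishes because $g_0$ is independent of $t$, and $\int_S\alpha$ converges because $a(t)$ and $f(t)$ do. Hence we may assume that $a_0=0$.

Second, we impose the Coulomb condition on each sphere. Let the subscript $\perp$ mean zero mean value. Since $n>\dim S$, the space $W^{1,n}$ is an algebra of continuous functions. Therefore the map

$$W^{1,n}_\perp\times L^n\to W^{-1,n}_\perp,\qquad(\xi,a)\mapsto d^*\bigl(a^{1+\xi}\bigr)$$

is smooth near the origin. Its $\xi$-derivative there is the isomorphism $d^*d$. By the implicit function theorem, for $t\ge t_1$ there is $g(t)=1+\xi(t)$ with $d^*(a^g)=0$, and $\xi(t)\to0$ in $W^{1,n}$. By elliptic regularity for this equation and its $t$-derivatives, $g$ is smooth on the cylinder.

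On $S$, each term of $\alpha$ contains between one and $n-1$ factors $a$ or $dg\,g^{-1}$, which tend to zero in $L^n$, and its other factors are bounded. So $\int_S\alpha\to0$. Stokes' theorem for the homotopy $1+s\xi$, $0\le s\le1$, gives

$$\int_{[t_1,t]\times S}g^*\omega=w(t)-w(t_1),\qquad |w(t)|\le c\|\xi\|_{L^\infty}\|d\xi\|_{L^n}^{n-1}\to0 .$$

The norm $|F|$ changes by a bounded factor. Hence we may assume that $d^*a=0$ and $\|a(t)\|_{L^n}\to0$.

In this gauge the curvature controls the whole connection except for the mean value $\bar A_t$ of $A_t$ over $S$. Write $A_t=\bar A_t+\psi$. Both $\dot a$ and $[a,\bar A_t]$ are co-closed, so (2.3.1) gives

$$da=f-a^2,\qquad d^*a=0,\qquad d^*d\psi=-d^*\bigl(f'+[a,\psi]\bigr). \tag{2.3.2}$$

There are no harmonic 1-forms on $S$, and $\psi$ has zero mean. Therefore

$$\|a\|_{W^{1,m}}\le c\|f-a^2\|_{L^m},\qquad \|\psi\|_{W^{1,m}}\le c\|f'+[a,\psi]\|_{L^m}.$$

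The Hölder and Sobolev inequalities give $\||a||u|\|_{L^m}\le c\|a\|_{L^n}\|u\|_{W^{1,m}}$ for every $u$. For large $t$ the quadratic terms can thus be absorbed. With $A':=a+\psi\,dt$, for which $A'^2=a^2+dt\wedge[\psi,a]$, we obtain

$$\|A'\|_{W^{1,m}}+\|A'^2\|_{L^m}\le c\|F\|_{L^m}. \tag{2.3.3}$$

Third, transform by the solution $g_1(t)$ of $\dot g_1=-\bar A_tg_1$, $g_1(t_1)=1$. It may be unbounded, but it is radial and so leaves the integral unchanged. The connection becomes $g_1^{-1}A'g_1$, with curvature $g_1^{-1}Fg_1$. By the invariance of the trace its Chern–Simons form is $\mathcal T(A',F)$, in which $g_1$ no longer appears. Define the *flux*

$$\Phi(t):=\int_{\{t\}\times S}\partial_t\,\lrcorner\,\mathcal T(A',F). \tag{2.3.4}$$

Applying Hölder's inequality to (2.1.1) and using (2.3.3), we have proved the following.

**Theorem 1.** *If $F\to0$ and $a(t)\to a_0$ uniformly, with $a_0$ smooth and flat, then*

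$$\int_{[t_1,t]\times S}{\rm cs}(A)-\int_{t_1}^t\Phi(t')\,dt'$$

*has a finite limit as $t\to\infty$, and $|\Phi(t)|\le c\int_{\{t\}\times S}|F|^m$ for large $t$. In particular, the Chern–Simons integral converges if $|F|^m$ is integrable.*

For $n=3$ the flux is $\int_S{\rm Tr}(\psi f-a f'-\psi a^2)$, and it simplifies further. Here $a=*du$ for a matrix valued function $u$, so $\int_Sa\dot a=\int_S du\,d\dot u=0$, and likewise $\int_Sa^2=0$. Substituting $f'$ from (2.3.1) and integrating by parts gives

$$\Phi=2\int_S{\rm Tr}(\psi f), \tag{2.3.5}$$

where $\psi$ is the solution of (2.3.2) with zero mean.

## 3. Existence and the twistor curvature

### 3.1 Twistor connections and their Chern–Simons forms

For arbitrary 1-forms $P^a$, possibly complex, consider the connection

$$\mathcal A=\begin{pmatrix}0&-P_b&0\\ \theta^a&\Gamma^a{}_b&P^a\\ 0&-\theta_b&0\end{pmatrix}=:\Theta(\theta)+\Gamma+\Pi(P) \tag{3.1.1}$$

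with values in the complexification of $so(n+1,2)$. By (2.2.1) its curvature is block upper triangular:

$$\mathcal F=\begin{pmatrix}\theta^c\wedge P_c&-C_b&0\\ 0&W^a{}_b&C^a\\ 0&0&-\theta^c\wedge P_c\end{pmatrix},\qquad \begin{aligned}W^{ab}&:=F^{ab}-\theta^a\wedge P^b+\theta^b\wedge P^a,\\ C^a&:=\mathcal DP^a.\end{aligned} \tag{3.1.2}$$

For $n=3$ the algebra is $sl(4,\mathbf C)$, and $\mathbf C^4$ is the twistor space. In Tod's connection, as written in equation (3.2.4) of [3], the diagonal blocks are the Sen connections and one off-diagonal block is the soldering form. It is therefore of the type (3.1.1), with a complex $P$ linear in $F$.

The parts $\Theta$, $\Gamma$, $\Pi$ have degrees $-1$, $0$, $1$ under commutation with $Z:={\rm diag}(1,0,-1)$. In any finite dimensional representation $\rho$, a product of non-zero total degree is a commutator with a multiple of $\rho Z$, and hence is trace-free.

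Now apply (2.1.2) along two segments. On $\Gamma+s\Theta$ the curvature is $F$, of degree $0$, while the velocity has degree $-1$. On $\Gamma+\Theta+s\Pi$ the curvature has only parts of degree $0$ and $1$, by (3.1.2), while the velocity has degree $1$. In both cases the first term on the right of (2.1.2) vanishes. Hence

$${\rm cs}(\rho\mathcal A)={\rm cs}(\rho\Gamma)+d\gamma. \tag{3.1.3}$$

The form $\gamma$ is a polynomial in $\theta$, $\Gamma$, $P$ and their exterior derivatives. By the degree count, every monomial contains as many factors $\theta,d\theta$ as factors $P,dP$, and at least one of the latter. Suppose that (2.2.2) holds and that

$$P=o(r^{-2}),\qquad dP=o(r^{-3}). \tag{3.1.4}$$

In the metric $r^{-2}\delta$ the forms $\theta/r$, $d\theta/r$, $\Gamma$ and $d\Gamma$ are then bounded, while $rP$ and $r\,dP$ tend to zero. Thus $\int_{r=R}\gamma\to0$.

For $n=3$ the algebra is simple, so ${\rm Tr}(\rho X\,\rho X')=\ell_\rho\,{\rm Tr}_{\mathbf C^4}(XX')$ with a constant $\ell_\rho$. This is $2$ for the six dimensional representation used in (3.1.1), and hence ${\rm cs}(\rho\Gamma)=\frac12\ell_\rho\,{\rm cs}(\Gamma)$. For a tensor product of $v$ copies of $\mathbf C^4$ or its dual, the cross terms are trace-free and $\ell_\rho=v\,4^{v-1}$. We have obtained:

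**Theorem 2.** *The identity (3.1.3) holds for every $P$ and every representation $\rho$. If (2.2.2) and (3.1.4) hold, then $Y[\rho\mathcal A;R]-Y[\rho\Gamma;R]\to0$. For $n=3$, under these conditions or on a closed $\Sigma$, the Chern–Simons functional of the connection induced on twistors with $v$ indices is $\frac12v\,4^{v-1}Y_0$.*

The case $v=1$ with Tod's choice of $P$ is the relation found in [3]. The freedom in $P$ will be used in subsection 3.3.

### 3.2 The normal connection and its curvature

Put $\mathcal R^b:=e_i\lrcorner F^{ib}$ and $\mathcal R:=e_j\lrcorner\mathcal R^j$. The condition $e_i\lrcorner W^{ib}=0$ has the unique solution

$$P^j=\frac1{n-2}\Bigl(\mathcal R^j-\frac{\mathcal R}{2(n-1)}\theta^j\Bigr),\qquad P^0=\frac1{n-1}\mathcal R^0. \tag{3.2.1}$$

We call the resulting real connection *normal*, and from now on $P$, $W$ and $C$ refer to it. The components of $\mathcal R^j$ form a symmetric tensor, so $\theta^c\wedge P_c=0$. For asymptotically flat data $r^2P=o_1(1)$, so (3.1.4) holds.

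The gauge transformation $\exp(-\Pi(\Upsilon))\,\Omega^Z$ takes (3.1.1) into a connection of the same type for the rescaled data (2.2.3), and it leaves $W$ unchanged. It therefore preserves normality, and $W$ is conformally invariant. The forms $W^{ij}$ and $W^{i0}$ are the trace-free parts of the Gauss and Codazzi tensors.

For $n=3$ one has $W^{ij}=0$. Up to conventional signs, the dual of $W^{i0}$ and the symmetric part of the dual of $C^i=DP^i+\chi^i\wedge P^0$ are the tensors of [2,3]:

$$H_{ij}=\varepsilon_{kl(i}D_k\chi_{j)l},\qquad B_{ij}=\varepsilon_{kl(i}D_k\mathcal R_{j)l}-\tfrac12\varepsilon_{kl(i}\chi_{j)k}\bigl(D_p\chi_{pl}-D_l\chi_{pp}\bigr).$$

The Bianchi identities of (3.1.2) read

$$\mathcal DW^{ab}=\theta^a\wedge C^b-\theta^b\wedge C^a,\qquad \mathcal DC^a=W^a{}_b\wedge P^b. \tag{3.2.2}$$

The first of these gives $\mathcal DW^{i0}=\theta^i\wedge C^0$, which determines $C^0$. With $\eta:=e_i\lrcorner C^i$, it also gives

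$$e_i\lrcorner\mathcal DW^{ij}=(n-3)C^j+\theta^j\wedge\eta,\qquad e_j\lrcorner\, e_i\lrcorner\mathcal DW^{ij}=2(n-2)\eta.$$

For $n>3$ these determine $C^j$. For $n=3$ they determine $\eta$, which is equivalent to the skew part of the dual of $C^j$. Consequently *the frame components of $C$ are constant linear combinations of those of $\mathcal DW$ and, if $n=3$, of $B$*.

### 3.3 The existence theorem

Assume (2.2.2), and regard the end as a cylinder with $t=\ln r$ and metric $r^{-2}\delta$. Let $\tilde P$ be any forms satisfying (3.1.4), with curvature components $\tilde W$, $\tilde C$. The radial gauge transformation $r^{-Z}$ turns the corresponding connection (3.1.1) into

$$\Theta(\theta/r)+\Gamma+\Pi(r\tilde P)-Z\,dt. \tag{3.3.1}$$

Its restrictions to the spheres tend uniformly to the flat connection $\Theta(d(x/r))$. The cylindrical norm of its curvature is at most

$$c\bigl(r^2|\tilde W|+r^2|\theta^c\wedge\tilde P_c|+r^3|\tilde C|\bigr), \tag{3.3.2}$$

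which tends to zero. Thus Theorems 1 and 2 apply, and $Y_0$ exists if and only if the integral of the flux of (3.3.1) converges. In particular $Y_0$ exists if, for *some* $\tilde P$, the function (3.3.2) lies in $L^m(r^{-n}d\Sigma)$.

We show that such a $\tilde P$ can be found if, on the end,

$$\int\bigl(r|H|^2+r^3|B|^2\bigr)d\Sigma<\infty\quad(n=3),\qquad\qquad\int r|W|^m\,d\Sigma<\infty\quad(n>3). \tag{3.3.3}$$

The normal $P$ need not do, because $C$ contains derivatives of $W$, which (3.3.3) does not control. We remove them by a correction $\tilde P=P+Q$.

Choose $\zeta\in C^\infty_0(\{\frac12<|x|<2\})$ with $\sum_j\zeta(2^{-j}x)=1$ for $x\neq0$, and let $\mathcal N:=\{\frac14<|x|<4\}$. For large $j$, pull back by $x\mapsto2^jx$, multiply $\theta$ by $2^{-j}$, and multiply $P$ and $C$ by $2^j$. This is a constant rescaling of the data. On $\mathcal N$ the coframe is then $C^1$-close to $dx^i$, the connection $\Gamma$ tends to zero in $C^1$, and $P$, $W$, $C$ tend to zero uniformly as $j\to\infty$.

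Let $M_j$ be the $L^m(\mathcal N)$ norm of the rescaled $W$, plus that of the rescaled $B$ if $n=3$. Since $2m-n=1$, condition (3.3.3) says that $\sum_jM_j^m<\infty$. By the second identity in (3.2.2),

$$d(\zeta C^a)=d\zeta\wedge C^a-\zeta\,\Gamma^a{}_b\wedge C^b+\zeta\,W^a{}_b\wedge P^b.$$

Hence $\zeta C$ and $d(\zeta C)$ both tend to zero uniformly. By the conclusion of subsection 3.2 and the Leibniz rule, each of them has the form

$$U_0+\partial_iU_i,\qquad\|U_0\|_{L^m}+\sum_i\|U_i\|_{L^m}\le cM_j. \tag{3.3.4}$$

Let $G$ be the fundamental solution of $-\Delta$, multiplied by a cut-off function which equals $1$ near the origin and is supported in $|x|<\frac14$. Put $Ku:=d^*(G*u)$, with the Euclidean $d^*$. Then

$$dKu+Kdu=u-\varsigma*u,$$

where $\varsigma$ is smooth and supported in $|x|<\frac14$. The kernel of $K$ is integrable, so $K$ is bounded on $L^\infty$ and on $L^m$. By the Calderón–Zygmund inequality, $K\partial_i$ is also bounded on $L^m$. Define $Q_j:=-K(\zeta C)$. Then

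$$\zeta C+dQ_j=Kd(\zeta C)+\varsigma*(\zeta C).$$

Both $Q_j$ and $\zeta C+dQ_j$ are smooth, are supported in $\mathcal N$, and tend to zero uniformly. By (3.3.4) their $L^m$ norms are at most $cM_j$.

Now undo the scalings and let $Q$ be the sum of the $Q_j$. Their supports have bounded overlap. Therefore, for large $r$, the functions $r^2|Q|$ and $r^3|C+dQ|$ tend to zero and lie in $L^m(r^{-n}d\Sigma)$. It follows that $\tilde P=P+Q$ satisfies (3.1.4). Its curvature components are

$$\tilde W^{ab}=W^{ab}-\theta^a\wedge Q^b+\theta^b\wedge Q^a,\qquad\theta^c\wedge\tilde P_c=\theta^c\wedge Q_c,\qquad\tilde C^a=C^a+dQ^a+\Gamma^a{}_b\wedge Q^b.$$

So (3.3.2) lies in $L^m(r^{-n}d\Sigma)$, as required.

Finally, Theorem 1 applies directly to $\rho\Gamma$, with $a_0=0$, for any representation $\rho$ of $so(n,1)$. This covers the functionals that are not conformally invariant. Altogether we have proved:

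**Theorem 3.** *Let $(\Sigma,h,\chi)$ be asymptotically flat in the sense of (2.2.2), with no rate and no field equation assumed.*

*(i) $Y_0$ exists if and only if $\int^\infty\Phi\,dt$ converges, where $\Phi$ is the flux of the normal twistor connection in the gauge (3.3.1). For $n=3$ this flux is given by (2.3.5).*

*(ii) $Y_0$ exists whenever (3.3.3) holds.*

*(iii) If the Sen curvature satisfies $\int r|F|^md\Sigma<\infty$, then $Y[\rho\Gamma]$ exists for every representation $\rho$. For $n=3$ this includes all the $Y_{(k,l)}$.*

For three dimensional vacuum data, $F$ consists of the electric and magnetic parts of the Weyl tensor. The condition in (iii) is then the finiteness of the Bel–Robinson energy with weight $r$.

## 4. The critical fall-off

By a *rate* we mean a positive non-increasing function $\epsilon$ on $[1,\infty)$ with $\epsilon(r)\to0$ and $\epsilon(2r)/\epsilon(r)\to1$. If $h-\delta=O_2(\epsilon)$ and $r\chi=O_1(\epsilon)$, then ${\rm cs}(\rho\Gamma)=O(\epsilon^mr^{-n})$, because every term of (2.1.1) has at least $m$ factors. Hence all the functionals converge absolutely if

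$$\int^\infty\epsilon(r)^m\,\frac{dr}r<\infty. \tag{4.0.1}$$

We show that this condition cannot be relaxed, even in vacuum.

### 4.1 A TT tensor with non-zero helicity

For a symmetric tensor $\sigma$ on $\mathbf R^n$ put $\sigma_i:=\sigma_{ij}dx^j$ and $\mu:=\sigma_i\wedge d\sigma_i$. Let $X$ be the matrix whose only non-zero entries are $X^i{}_0=X^0{}_i=\sigma_i$. Since $(dX)^3=d\mu\wedge dX$, the part of ${\rm cs}(X)$ of lowest degree, namely of degree $m$, is

$${\rm Tr}\bigl(X(dX)^{m-1}\bigr)=2\mu\wedge(d\mu)^{q-1}. \tag{4.1.1}$$

We need a Euclidean TT tensor $\sigma_0$, compactly supported in $1<|x|<2$, for which $I(\sigma_0):=\int\mu\wedge(d\mu)^{q-1}$ is positive.

We begin with a periodic tensor. Write the coordinates as $z^1,\dots,z^{m-1},u_1,v_1,\dots,u_q,v_q$. Let $f_1:=\cos z^1\cdots\cos z^{m-1}$, and let $g_1,f_2,g_2,\dots,f_q,g_q$ be $\sin z^1,\dots,\sin z^{m-1}$, in this order. The tensor

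$$\tau:=\sum_{l=1}^q\Bigl(f_l\,(du_l^2-dv_l^2)+2g_l\,du_l\,dv_l\Bigr)$$

is TT. For it $\mu=\sum_l\mu_l$, where $\mu_l=-2(f_l\,dg_l-g_l\,df_l)\wedge du_l\wedge dv_l$. Modulo derivatives of periodic forms,

$$\mu\wedge(d\mu)^{q-1}\equiv q!\,\mu_1\wedge d\mu_2\wedge\dots\wedge d\mu_q\equiv\pm\,q!\,4^qf_1^2\,d^nx.$$

The mean value of the coefficient is $\pm2\,q!$.

To localize $\tau$, let $L$ be the fourth order constant coefficient operator with the polynomial symbol

$$U\mapsto\varpi U\varpi-\frac1{n-1}\,\varpi\,{\rm Tr}(\varpi U),\qquad\varpi_{ij}:=|\xi|^2\delta_{ij}-\xi_i\xi_j.$$

Then $LU$ is TT for every symmetric $U$, and $LU=\Delta^2U$ if $U$ is TT. The functions $f_l$, $g_l$ are eigenfunctions of $\Delta$ with non-zero eigenvalues, so $\tau=LU$ for a periodic TT tensor $U$.

Take a non-zero $\zeta_0\in C_0^\infty(\{1<|x|<2\})$ and set $\sigma_\lambda:=\lambda^{-4}L\bigl(\zeta_0(x)U(\lambda x)\bigr)$. As $\lambda\to\infty$,

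$$\sigma_\lambda=\zeta_0\,\tau(\lambda x)+O(\lambda^{-1}),\qquad \partial\sigma_\lambda=\lambda\zeta_0\,(\partial\tau)(\lambda x)+O(1).$$

Therefore $\lambda^{1-m}I(\sigma_\lambda)\to\pm2\,q!\int\zeta_0^m\ne0$. A reflection reverses the sign of $I$, so a large $\lambda$ provides the required $\sigma_0$.

### 4.2 Vacuum data with divergent functionals

Let $\epsilon$ be a rate violating (4.0.1), normalized so that $\epsilon\le\frac12$, and put $\epsilon_j:=\epsilon(2^j)$. Then $\sum\epsilon_j^m=\infty$, and so also $\sum\epsilon_j^2=\infty$. We place a copy of $\sigma_0$ in each shell $\mathcal S_j:=\{2^j\le|x|\le2^{j+1}\}$.

Put $\nu:=2(n-1)/(n-2)$. By the conformal method [13], if $\sigma$ is TT and $\phi>0$ solves

$$-2\nu\,\Delta\phi=|\sigma|^2\phi^{1-2\nu}, \tag{4.2.1}$$

then $h=\Omega^2\delta$ and $\chi=\phi^{-2}\sigma$, with $\Omega:=\phi^{2/(n-2)}$, are maximal vacuum data. Because $\sum\epsilon_j^2$ diverges, we do not impose $\phi\to1$. We let $\phi$ tend slowly to zero and recover asymptotic flatness in another chart.

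Define $p_0:=1$, $p_{j+1}:=(1-\epsilon_j^2)p_j$ and $b_j:=\epsilon_j^2p_j$. Then $p_j\to0$, the sequence $b_j$ is decreasing, and $b_{j+1}/b_j\to1$. Hence

$$\sum_{i\ge j}b_i=p_j,\qquad\sum_{i<j}2^{i-j}b_i\le c\,b_j. \tag{4.2.2}$$

Let $V\asymp\min(1,|x|^{2-n})$ be the decaying solution of $-\Delta V=|\sigma_0|^2$, and set

$$\sigma:=\sum_{j\ge0}\epsilon_j\,p_j^\nu\,2^{-j}\sigma_0(2^{-j}x),\qquad w:=\sum_{j\ge0}b_jV(2^{-j}x).$$

On $\mathcal S_j$ we have $-\Delta w=|\sigma|^2p_j^{1-2\nu}$, and $w\asymp p_j$ by (4.2.2). Thus $-\Delta w\asymp|\sigma|^2w^{1-2\nu}$ on all of $\mathbf R^n$. It follows that a small multiple of $w$ is a subsolution of (4.2.1) and a large multiple is a supersolution. Between an ordered pair of smooth positive sub- and supersolutions on $\mathbf R^n$ there is a solution [14]. We obtain a smooth solution $\phi\asymp w$.

Since $\phi\to0$, it is the Newtonian potential of $-\Delta\phi$, which is at most $c\,b_i4^{-i}$ on $\mathcal S_i$ and vanishes in the unit ball. Using (4.2.2) again, on $\mathcal S_j$ we find

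$$|\partial\phi|\le c\sum_ib_i2^{-i}\min\bigl(1,2^{(i-j)(n-1)}\bigr)\le c\,2^{-j}b_j.$$

The rescaled function $\phi_j(x):=\phi(2^jx)/p_j$ therefore satisfies $\phi_j\asymp1$ and $|\partial\phi_j|\le c\epsilon_j^2$ on $\mathcal N$. It solves $-\Delta\phi_j=\epsilon_j^2s_j\phi_j^{1-2\nu}$, where the functions $s_j$ are uniformly bounded in every $C^k$. Interior Schauder estimates, applied to $\phi_j$ minus its value at a point, bound all its derivatives by multiples of $\epsilon_j^2$. Hence

$$r\,\partial\ln\Omega=O_k(\epsilon^2)\quad\text{for every }k. \tag{4.2.3}$$

Let $\bar\Omega(r):=\Omega(r,0,\dots,0)$ and $y:=\bar\Omega(|x|)\,x$. By (4.2.3), $d\ln|y|/d\ln r\to1$, so $y$ maps the exterior of a large ball diffeomorphically onto the exterior of a ball. Moreover

$$\partial y/\partial x=\bar\Omega\,\bigl(1+O_k(\epsilon^2)\bigr),\qquad \Omega/\bar\Omega=1+O_k(\epsilon^2).$$

Also $\chi=\Omega\kappa$, where $\kappa:=\phi^{-\nu}\sigma$ satisfies $r\kappa=O_k(\epsilon)$. Finally, $\bar\Omega\to0$ gives $|y|\le r$, and hence $\epsilon(r)\le\epsilon(|y|)$, for large $r$. In the chart $y$ we thus have $h-\delta=O_k(\epsilon^2)$ and $|y|\chi=O_k(\epsilon)$. In particular $h$ is complete.

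It remains to evaluate the functional. In the coframe $\theta^i=\Omega\,dx^i$ one has $\Gamma^i{}_0=\kappa_i$ and $r\Gamma^i{}_j=O_1(\epsilon^2)$. So $|\Gamma|_h=o(1/|y|)$, and subsection 2.2 allows us to use this coframe. Pull $\Gamma$ back from $\mathcal S_j$ to $\mathcal S_0$. It becomes $c_j\epsilon_jX+O(\epsilon_j^2)$ in $C^1$, where $X$ is built from $\sigma_0$ and $c_j\asymp1$ is a value of $\phi_j^{-\nu}$. By (4.1.1),

$$\int_{\mathcal S_j}{\rm cs}(\Gamma)=2c_j^m\epsilon_j^m\,I(\sigma_0)+O(\epsilon_j^{m+1}).$$

These terms are eventually bounded below by a positive multiple of $\epsilon_j^m$, and the integral over a part of a shell is $o(1)$. Hence $Y[\Gamma;R]\to-\infty$.

For $n=3$, equations (2.3.1) and (2.3.5) of [3], which hold for the integrands, give

$${\rm Re}\,Y_{(k,l)}=\tfrac1{24}(k+1)(l+1)\bigl(k(k+2)+l(l+2)\bigr)Y_0.$$

This completes the proof of:

**Theorem 4.** *Let $\epsilon$ be a rate. If (4.0.1) holds, then the functionals $Y[\rho\Gamma]$ exist for all data with $h-\delta=O_2(\epsilon)$ and $r\chi=O_1(\epsilon)$. If (4.0.1) fails, then there are complete maximal vacuum data on $\mathbf R^n$, with $h-\delta=O_s(\epsilon^2)$ and $r\chi=O_s(\epsilon)$ for all $s$, for which $Y_0$ diverges. For $n=3$ every $Y_{(k,l)}$ with $(k,l)\neq(0,0)$ diverges on these data.*

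### 4.3 Logarithmic rates and examples

By Theorem 4 the rate $(\ln r)^{-a}$ guarantees existence exactly when $a>1/m$. In three dimensions $1/\ln r$ is therefore sufficient, and so is the slower rate $(\ln r)^{-1/2}(\ln\ln r)^{-1}$. The rate $(\ln r)^{-1/2}$ is not.

For $\epsilon=(\ln r)^{-1/m}$, the divergent data of subsection 4.2 have $r^2|W|$ and $r^3|C|$ in $L^p(r^{-n}d\Sigma)$ for every $p>m$, where $r$ now denotes $|y|$. Thus the exponent in Theorem 3(ii) is also optimal.

Finally we show that no rate is necessary for an individual data set. Let $n=3$, let $\epsilon$ be any rate, and take a non-zero $u_0\in C_0^\infty(\{1<|x|<2\})$. In the far region of the Kerr spacetime, with Boyer–Lindquist time $T$ and the associated Cartesian coordinates, consider the hypersurface

$$T=\sum_j\epsilon_j\,2^ju_0(2^{-j}x).$$

The spacetime metric is stationary and differs from the flat one by $O_k(1/r)$, so the induced data satisfy (2.2.2). The Sen curvature is the pull back of the spacetime curvature, and hence $r^3F=O_1(1)$. By Theorem 3(iii) all the $Y_{(k,l)}$ exist.

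On the other hand, the rescaled extrinsic curvature on $\mathcal S_j$ is $\pm\epsilon_j(\partial^2u_0+o(1))$. The Hessian of a non-zero compactly supported function cannot be pure trace. So the trace-free part $\chi^\circ$ of $\chi$ satisfies

$$\int_{\mathcal S_j}|\chi^\circ|^3d\Sigma\asymp\epsilon_j^3,$$

and the data decay like $o(\epsilon)$ in no chart. For $\epsilon=1/\ln\ln r$ the conformally invariant integral $\int|\chi^\circ|^3d\Sigma$ is infinite. Then no conformal rescaling of the data has a rate satisfying (4.0.1) either.

Rescale these last data by $\ln\Omega=\sum_j\epsilon_ju_0(2^{-j}x)$, with $\dot\Omega=0$. The Sen curvature acquires Hessian terms of size $\epsilon/r^2$, and the hypothesis of Theorem 3(iii) fails. But $\hat H=H$ and $\hat B=\Omega^{-1}B$ [3], so (3.3.3) still holds. For such data the existence of $Y_0$ follows from the twistor curvature, although neither the fall-off of $h$ and $\chi$ nor that of the Sen curvature would ensure it.
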